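\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsthm,amssymb,mathtools}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tp}{{\mathsf T}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\begin{document}
\title{Entanglement Entropy of the Weakly Disordered Fermi Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
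We determine the entanglement entropy of free fermions in the Anderson model on $\Z^d$ at small coupling $\lambda$. For a cube of side $L$, it equals $L^{d-1}\log\min(L,\lambda^{-2})$ times the Widom coefficient of the clean gas. The error, measured in $L^1$ with respect to the disorder and the Fermi energy, is $O(L^{d-1})$ uniformly in $L$ and $\lambda$.

The logarithm in Widom's formula is therefore cut off at the mean free path, as predicted in 2014 by Potter and by Pouranvari, Zhang and Yang. The result holds in every dimension and uses no localization. Its main ingredient is an integration by parts in the potential, which shows that ballistic motion stops at times of order $\lambda^{-2}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Free fermions and area laws}

The Anderson model is the random operator on $\ell^2(\Z^d)$ given by
\begin{equation}\label{eq:H}
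H=H_0+\lambda V,\qquad (H_0\psi)(x)=\sum_{y\sim x}\psi(y),\qquad (V\psi)(x)=V_x\psi(x).
\end{equation}
Throughout the paper, $0<\lambda\le1$ and the $V_x$ are independent and centered, with a common density $\rho$ of bounded variation supported in $[-1,1]$. The basic example is the uniform distribution.

The ground state of non-interacting fermions with Fermi energy $E$ is described by the projection $P_E=\mathbf 1(H\le E)$. Let $\Lambda\subset\Z^d$ be finite, let $\chi_\Lambda$ be the projection onto $\ell^2(\Lambda)$, and let $|\partial\Lambda|$ be the number of edges between $\Lambda$ and $\Lambda^c$. The \emph{entanglement entropy} of $\Lambda$ with R\'enyi index $\alpha$ is
\[
S_\alpha(\Lambda,E)=\Tr h_\alpha(\chi_\Lambda P_E\chi_\Lambda),\qquad h_\alpha(p)=\frac{\log(p^\alpha+(1-p)^\alpha)}{1-\alpha}.
\]
The von Neumann entropy corresponds to $\alpha=1$, with $h_1(p)=-p\log p-(1-p)\log(1-p)$. We are interested in the cube $\Lambda_L=\{1,\dots,L\}^d$, for which $|\partial\Lambda_L|=2dL^{d-1}$.

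\subsubsection*{The Clean Gas: Widom's Formula}

Without disorder, the entropy grows like $L^{d-1}\log L$. This was found by Jin and Korepin \cite{JK} for $d=1$, and by Wolf \cite{Wolf} and Gioev and Klich \cite{GK} in higher dimensions. Gioev and Klich derived the coefficient from a conjecture of Widom. In the continuum, their formula was proved by Leschke, Sobolev and Spitzer \cite{LSS}. For a lattice cube it reads
\begin{equation}\label{eq:widom}
S_1(\Lambda_L,E)\sim\tfrac16\,n(E)\,|\partial\Lambda_L|\log L .
\end{equation}
Here $n(E)$ is the number of open channels per boundary edge,
\[
n(E)=\int_{[0,2\pi]^{d-1}}\mathbf 1\big(|E-\mathsf e(k)|<2\big)\frac{\mathrm dk}{(2\pi)^{d-1}},\qquad \mathsf e(k)=2\sum_{i=1}^{d-1}\cos k_i ,
\]
with $n(E)=\mathbf 1(|E|<2)$ if $d=1$.

\subsubsection*{The Localized Gas: Area Laws}

Pastur and Slavin \cite{PSl} and Elgart, Pastur and Shcherbina \cite{EPS} proved that the logarithm disappears when the kernel of $P_E$ decays exponentially in mean. The mean entropy is then of order $L^{d-1}$, which is called an \emph{area law}. This covers $d=1$ and the known localized regimes in higher dimensions, but does not give the dependence of the coefficient on $\lambda$. The recent survey of Pastur and Shamis \cite{PSh} stresses that the available proofs for ergodic operators rest on quantitative localization or on a spectral gap. For $d\ge3$ and small $\lambda$, neither is expected inside the band.

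\subsubsection*{The Physical Prediction: The Mean Free Path}

At weak disorder, a particle travels a distance $\ell\asymp\lambda^{-2}$ between collisions. Potter \cite{Potter} argued that the logarithm in \eqref{eq:widom} saturates at this \emph{mean free path}, even in a metal. His diagrammatic computation gives a particle number variance of order $L^{d-1}\log\ell$. He fitted his numerical entropies for segments of a strip by
\begin{equation}\label{eq:potter}
\frac{c_{\rm eff}}3\,\log\frac1{\sqrt{L^{-2}+\ell^{-2}}}+\text{const},
\end{equation}
with $c_{\rm eff}$ essentially the number of open channels of the clean strip. Independently, Pouranvari, Zhang and Yang \cite{PZY} observed saturation at the scale $\ell$ in simulations for $d=1,2,3$. For $d=2,3$ they found that the localization length plays no role. See also \cite{Ber,Laf} for simulations of chains. To our knowledge, this prediction has not been proved in any dimension.

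\subsection{Main results of the paper}

\subsubsection*{Entropy of a cube}

We prove the prediction, with its exact coefficient, in the mean over the Fermi energy.

\begin{Th}[Widom's formula at weak disorder]\label{th:main}
Let $d\ge1$ and $\alpha\ge1/2$. There is a constant $C=C(d,\rho,\alpha)$ such that for all $\lambda\in(0,1]$ and all $L\ge1$,
\begin{equation}\label{eq:main}
\int_\R\E\,\Big|\,\frac{S_\alpha(\Lambda_L,E)}{|\partial\Lambda_L|}-\frac{1+\alpha}{12\alpha}\,n(E)\,\log\min(L,\lambda^{-2})\Big|\dd E\le C .
\end{equation}
The same holds for the variance $\Tr(\chi_\Lambda P_E\chi_{\Lambda^c}P_E\chi_\Lambda)$ of the number of particles in $\Lambda=\Lambda_L$, with $\frac{1+\alpha}{12\alpha}$ replaced by $\frac1{2\pi^2}$.
\end{Th}

No relation between $L$ and $\lambda$ is assumed. In particular, as $\lambda\to0$,
\[
\frac{S_1(\Lambda_L,E)}{L^{d-1}\log\lambda^{-2}}\longrightarrow\frac d3\,n(E)\qquad\text{in }L^1(\mathrm dE\otimes\mathbb P),\text{ uniformly in }L\ge\lambda^{-2}.
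\]
Thus the entropy obeys an area law whose coefficient diverges logarithmically, with the same prefactor as in \eqref{eq:widom}. Since $\int n(E)\dd E=4$, we also get
\[
\int_\R\E\, S_1(\Lambda_L,E)\dd E=\frac{4d}3\,L^{d-1}\log\min(L,\lambda^{-2})+O(L^{d-1}).
\]

\begin{Rem}[On the error term]
The order of the error in \eqref{eq:main} is optimal. Indeed, replacing $(\lambda,V)$ by $(2\lambda,V/2)$ leaves $H$ unchanged, and for large $L$ it shifts the main term by a quantity of order one. The logarithms in \eqref{eq:potter} and \eqref{eq:main} agree to this accuracy.
\end{Rem}

\begin{Rem}[On the energy average]
By Markov's inequality, for given $\lambda$ and $L$ the expectation in \eqref{eq:main} is at most $K$ outside a set of energies of measure $C/K$. We do not prove the asymptotics at a prescribed energy. For correlated potentials, exceptional Fermi energies do exist, as M\"uller, Pastur and Schulte showed for the random dimer model \cite{MPS}.
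\end{Rem}

\subsubsection*{General regions}

Behind Theorem \ref{th:main} is a comparison with the clean gas which holds for regions of any shape. For an operator $F$, we write $[F]_\Lambda=\chi_\Lambda F\chi_{\Lambda^c}$. The singular values of $[P_E]_\Lambda$ determine all the entropies. We introduce the clean Fermi projection broadened by a Lorentzian of width $t>0$,
\[
P^0_{E,t}=\frac12-\frac1\pi\arctan\frac{H_0-E}t .
\]
Finally we set $\cI=[-2d-2,2d+2]$. This interval contains all points within distance $1$ of the spectrum of $H$.

\begin{Th}[Comparison with the broadened clean gas]\label{th:compare}
There is a constant $C=C(d,\rho)$ such that for all $\lambda\in(0,1]$ and all finite $\Lambda\subset\Z^d$,
\[
\int_\cI\E\,\big\|[P_E]_\Lambda-[P^0_{E,\lambda^2}]_\Lambda\big\|_1\dd E\le C\,|\partial\Lambda| ,
\]
where $\|\cdot\|_1$ is the trace norm.
\end{Th}

Since $\Lambda$ may be arbitrarily large, this requires a bound on transport at all times, with the correct dependence on $\lambda$. The kinetic and diffusive limits of \cite{Spohn,Chen,ESY,BDH} concern times bounded by a power of $1/\lambda$. Simon's theorem on the absence of ballistic motion \cite{Simon} assumes pure point spectrum and gives no rate. Very recent preprints announce pure point spectrum for $d=2$ and an interval of absolutely continuous spectrum for $d\ge3$ at weak disorder \cite{OAI}, and propose a proof of diffusion near the band edge for $d=3$ \cite{Gao}. We use none of these results. The transport bound that we prove, Lemma \ref{lem:long}, is much weaker than diffusion, but it covers the whole spectrum and all times beyond $\lambda^{-2}$.

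\section{Strategy of proof and proof of the theorems}

The letters $C$ and $c$ denote positive constants which depend only on $d$, $\rho$ and $\alpha$. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm and $|x|$ for the $\ell^1$ norm on $\Z^d$. Real parts, imaginary parts and complex conjugates of vectors and operators are taken entrywise in the basis $(\delta_x)$.

\subsection{The off-diagonal block and the resolvent}

For $K=[P_E]_\Lambda$ we have $KK^*=\chi_\Lambda P_E\chi_\Lambda-(\chi_\Lambda P_E\chi_\Lambda)^2$. Define $g$ on $[0,1/2]$ by $g(\sqrt{p(1-p)})=h_\alpha(p)$, and extend it by a constant to $[1/2,\infty)$. Then
\[
S_\alpha(\Lambda,E)=\cS([P_E]_\Lambda),\qquad\text{where }\ \cS(K):=\sum_jg(s_j(K))
\]
and the $s_j(K)$ are the singular values. The number variance corresponds to $g(s)=s^2$ on $[0,1/2]$.

On $(0,1/2]$ the function $g$ is smooth, because $h_\alpha$ is an even analytic function of $p-1/2$. Near $0$ we have $p\sim s^2$, and $g'(s)$ has a finite limit when $\alpha\ge1/2$. Hence $g$ is Lipschitz, and $g(s)/s$ extends continuously to $0$. Mirsky's inequality $\sum_j|s_j(K)-s_j(K')|\le\|K-K'\|_1$, see \cite{Mirsky}, gives
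\begin{equation}\label{eq:lip}
|\cS(K)-\cS(K')|\le C\|K-K'\|_1 .
\end{equation}
Expressing the entropy through the off-diagonal block is standard \cite{PSl,EPS}. M\"uller and Schulte \cite{MS} compared this block with the clean one in Schatten norms, for compactly supported potentials.

Let $z=E+i\eta$ with $\eta>0$, and set $G=(H-z)^{-1}$ and $G_0=(H_0-z)^{-1}$. Since $H$ is real, $G^\tp=G$ and $\overline G=G^*$. If $E$ is not an eigenvalue of $H$, which excludes countably many values for each sample, the spectral theorem gives
\begin{equation}\label{eq:repr}
[P_E]_\Lambda=-\frac1\pi\int_0^\infty\re\,[G]_\Lambda\dd\eta,\qquad [P^0_{E,t}]_\Lambda=-\frac1\pi\int_t^\infty\re\,[G_0]_\Lambda\dd\eta .
\end{equation}
The off-diagonal block of $(H-z)G=1$ reads $[G]_\Lambda=-(\chi_\Lambda H\chi_\Lambda-z)^{-1}[H_0]_\Lambda\,G\chi_{\Lambda^c}$. Therefore
\begin{equation}\label{eq:rank}
\operatorname{rank}\,[G]_\Lambda\le|\partial\Lambda|,\qquad\|[G]_\Lambda\|_1\le|\partial\Lambda|\,\eta^{-2},
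\end{equation}
and likewise for $G_0$. The rank bound lets us estimate trace norms by second moments.

\begin{Lemma}[From moments to trace norms]\label{lem:moments}
Let $F=F(E)$ be random operators such that $\E|F(x,y)|^2$ depends only on $E$ and $y-x$, and $\operatorname{rank}\,[F]_\Lambda\le2|\partial\Lambda|$. Set $M_j=\int_\R\sum_x|x|^j\,\E|F(0,x)|^2\dd E$. Then
\[
\int_\cI\E\|[F]_\Lambda\|_1\dd E\le C\min\Big\{|\partial\Lambda|\,(M_0M_2)^{1/4},\ \big(|\partial\Lambda|\,|\Lambda|\,M_0\big)^{1/2}\Big\}.
\]
\end{Lemma}

\begin{proof}
By the rank bound and Cauchy--Schwarz, the square of the left side is at most
\[
C|\partial\Lambda|\int_\R\E\|[F]_\Lambda\|_2^2\dd E=C|\partial\Lambda|\int_\R\sum_x\#\{y\in\Lambda:y+x\notin\Lambda\}\,\E|F(0,x)|^2\dd E .
\]
The cardinality is at most $|\Lambda|$. It is also at most $|x|\,|\partial\Lambda|$, as one sees by translating a fixed shortest path from $0$ to $x$. We conclude with $M_1\le(M_0M_2)^{1/2}$.
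\end{proof}

Let $\mu$ be the spectral measure of $H$ for the vector $\delta_0$, and let $k_\eta(u)=\eta/(u^2+\eta^2)$. We will often use
\[
m(z):=\im G(0,0)=\eta\|G\delta_0\|^2=\int k_\eta(u-E)\,\mu(\mathrm du),\qquad\int_\R m(E+i\eta)\dd E=\pi ,
\]
and its analogue $m_0(z)$ for $H_0$. The kernel satisfies Harnack's inequality:
\begin{equation}\label{eq:harnack}
k_\eta(u-s)\le3\,k_\eta(u-E)\qquad\text{for all }u\in\R\text{ and }|s-E|\le\eta .
\end{equation}

\subsection{Main steps of the proof}

The resolvent at height $\eta$ describes the evolution up to time $1/\eta$. We split the integrals \eqref{eq:repr} at $\eta=\lambda^2$, which corresponds to the \emph{kinetic time} $\lambda^{-2}$. In the clean gas, each dyadic range of $\eta$ between $1/L$ and $1$ contributes an amount of order $|\partial\Lambda_L|$. With disorder, there are two regimes.
\begin{itemize}
\item \emph{After the kinetic time}, the mean velocity decays, and the contributions are summable.
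\item \emph{Before the kinetic time}, the potential averages out, and the differences from the clean contributions are summable.
\end{itemize}
These two effects are measured by
\begin{equation}\label{eq:phiD}
\varphi(\eta)=\frac{2\eta^3}\pi\int_\R\sum_xx_1^2\,\E|G(0,x)|^2\dd E,\qquad\cD(\eta)=\eta\int_\R\E\|(G-G_0)\delta_0\|^2\dd E .
\end{equation}
Let $X_1$ be multiplication by $x_1$, and let $J=i[H,X_1]$ be the current, so that
\[
(J\psi)(x)=i\big(\psi(x+e_1)-\psi(x-e_1)\big),\qquad\|J\|\le2 .
\]
Then $X_1G\delta_0=-iGJG\delta_0$. In particular $\varphi\le8$, and this also holds for $\lambda=0$.

\begin{Lemma}[Decay of the mean velocity]\label{lem:long}
For all $\lambda\in(0,1]$ and $0<\eta\le\lambda^2$,
\[
\varphi(\eta)\le4\exp\Big(-c\sqrt{\log(\lambda^2/\eta)}\Big).
\]
\end{Lemma}

This is the central estimate of the paper. It is proved in Section \ref{sec:long}.

\begin{Lemma}[Approximation by the free resolvent]\label{lem:short}
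For all $\lambda\in(0,1]$ and $\eta\ge\lambda^2$,
\[
\cD(\eta)\le C(\lambda^2/\eta)^{1/12}.
\]
\end{Lemma}

It is well known that the evolution is nearly free before the kinetic time, see for instance \cite[Lemma 3.3]{Chen} and \cite{BDH}. We need a bound which depends only on $\lambda^2/\eta$ and holds in every dimension. It is proved in Section \ref{sec:short}.

The last step is deterministic. Set
\begin{equation}\label{eq:cg}
c_g=\frac1{2\pi}\int_\R g\Big(\frac1{2\cosh(\pi\xi/2)}\Big)\dd\xi .
\end{equation}
The argument of $g$ is $\sqrt{p(1-p)}$ for $p=(1+e^{\pi\xi})^{-1}$. Using $\int_0^\infty\log(1+e^{-y})\dd y=\pi^2/12$, one finds $c_g=\frac{1+\alpha}{12\alpha}$ for the entropy. For the number variance, $c_g=\frac1{2\pi^2}$.

\begin{Lemma}[Widom's formula with a cutoff]\label{lem:clean}
For all $L\ge1$ and $1/L\le t\le1$,
\[
\int_\cI\Big|\frac{\cS([P^0_{E,t}]_{\Lambda_L})}{|\partial\Lambda_L|}-c_g\,n(E)\log\frac1t\Big|\dd E\le C .
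\]
\end{Lemma}

Related two-scale asymptotics in the continuum are due to Sobolev \cite{Sob}. We give a direct proof in Section \ref{sec:clean}, because we need a bounded error.

\subsection{Proof of Theorems \ref{th:main} and \ref{th:compare}}

Let $\lambda^2\le t\le1$. By \eqref{eq:repr},
\begin{equation}\label{eq:split}
\pi\big\|[P_E-P^0_{E,t}]_\Lambda\big\|_1\le\int_0^t\|[G]_\Lambda\|_1\dd\eta+\int_t^\infty\|[G-G_0]_\Lambda\|_1\dd\eta .
\end{equation}
We take expectations, integrate over $E\in\cI$ and apply Lemma \ref{lem:moments}.

For $F=G-G_0$ we have $M_0=\cD(\eta)/\eta$. Also $M_2\le C\eta^{-3}$, by the bound $\varphi\le8$ and the symmetry between the coordinates. By Lemma \ref{lem:short}, the second term of \eqref{eq:split} contributes at most
\[
C|\partial\Lambda|\int_{\lambda^2}^\infty(\lambda^2/\eta)^{1/48}\,\frac{\mathrm d\eta}\eta\le C|\partial\Lambda| .
\]
For $F=G$ we have $M_0=\pi/\eta$ and $M_2\le C\varphi(\eta)\eta^{-3}$. If $t=\lambda^2$, then by Lemma \ref{lem:long} the first term contributes at most
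\[
C|\partial\Lambda|\int_0^{\lambda^2}\varphi(\eta)^{1/4}\,\frac{\mathrm d\eta}\eta\le C|\partial\Lambda|\int_0^\infty e^{-c\sqrt y}\dd y\le C|\partial\Lambda| .
\]
This proves Theorem \ref{th:compare}.

Now let $\Lambda=\Lambda_L$ and $t=\max(\lambda^2,1/L)$. If $t=1/L$, we treat the first term with the other bound of Lemma \ref{lem:moments}. It gives $C|\partial\Lambda_L|\int_0^{1/L}(L/\eta)^{1/2}\dd\eta\le C|\partial\Lambda_L|$. In both cases, \eqref{eq:lip} yields
\[
\int_\cI\E\big|S_\alpha(\Lambda_L,E)-\cS([P^0_{E,t}]_{\Lambda_L})\big|\dd E\le C|\partial\Lambda_L| ,
\]
and similarly for the variance. Outside $\cI$, the entropy, the variance and $n(E)$ all vanish. Theorem \ref{th:main} now follows from Lemma \ref{lem:clean}. \qed

\section{After the kinetic time, Proof of Lemma \ref{lem:long}}\label{sec:long}

\subsection{Strategy of proof}

In this section all operators act on the torus $(\Z/N\Z)^d$, $N\ge3$. We keep the notation $H,J,G,\mu,m$. No constant depends on $N$. For a random matrix $F$, set
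\[
\|F\|_\tau^2=N^{-d}\,\E\Tr F^*F .
\]
If $F$ is covariant under translations, this equals $\E\|F\delta_0\|^2$.

Let $(E_a)$ be the eigenvalues of $H$, and let $J_{ab}$ be the entries of $J$ in an orthonormal eigenbasis. The measure
\[
\Sigma=N^{-d}\,\E\sum_{a,b}|J_{ab}|^2\,\delta_{E_a-E_b}
\]
has total mass $\|J\|_\tau^2=2$. With $G_a=(E_a-z)^{-1}$ and $\omega=E_a-E_b$, we have
\begin{equation}\label{eq:lorentz}
\int_\R|G_aG_b|^2\dd E=\frac{2\pi}{\eta(\omega^2+4\eta^2)} .
\end{equation}
The torus version of $\varphi$ is therefore
\[
\varphi_N(\eta):=\frac{2\eta^3}\pi\int_\R\|GJG\|_\tau^2\dd E=\int\frac{4\eta^2}{\omega^2+4\eta^2}\,\Sigma(\mathrm d\omega).
\]
It is nondecreasing, with values in $(0,2]$. We will show that it cannot stay nearly constant over many scales.

\begin{Lemma}[Growth of $\varphi_N$]\label{lem:growth}
There are constants $C_0\ge8$ and $c_0>0$ with the following property. Let $\eta_0>0$ and $\varphi_0=\varphi_N(\eta_0)$. If $16\,C_0\,\eta_0\le\lambda^2\varphi_0^6$, then
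\[
\varphi_N(C_0\eta_0/\varphi_0^2)\ge(1+c_0)\,\varphi_0 .
\]
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:long}]
Let $\eta\le\lambda^2$, $p=\varphi_N(\eta)$ and $\eta^{(j)}=(C_0/p^2)^j\eta$. By monotonicity, $\varphi_N(\eta^{(j)})\ge p$. As long as $16C_0\eta^{(j)}\le\lambda^2p^6$, Lemma \ref{lem:growth} and monotonicity give $\varphi_N(\eta^{(j+1)})\ge(1+c_0)\varphi_N(\eta^{(j)})$. Since $\varphi_N\le2$, the condition fails for some $j\le C\log(4/p)$. Taking logarithms, we get
\[
\log(\lambda^2/\eta)\le C\log^2(4/p).
\]
This is the desired bound for $\varphi_N$.

Identify the torus with a centered box of $\Z^d$. As $N\to\infty$, the torus operators $H$ and $J$ converge strongly to those on $\Z^d$, and hence so does $GJG$. Fatou's lemma gives $\varphi\le\liminf_N\varphi_N$.
\end{proof}

The proof of Lemma \ref{lem:growth} uses the Hermitian matrix $B$ and its real part,
\[
B=\eta\,G^*JG,\qquad Y=\re B=\tfrac\eta2\,(G^*JG-GJG^*).
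\]
The second identity holds because $J$ is purely imaginary. If $\varphi_N$ is nearly constant around $\eta$, then $Y$ is much smaller than $B$. On the other hand, an integration by parts in the potential bounds $Y$ from below. That bound involves the weight
\begin{equation}\label{eq:kappa}
\kappa(z)=\frac{\|\im G\delta_0\|^2}{\|G\delta_0\|^2}=\frac{\eta\int k_\eta(u-E)^2\,\mu(\mathrm du)}{m(z)}\in[0,1],
\end{equation}
which may be small at a given scale. We will see that it cannot be small at most scales.

\subsection{Integration by parts}

\begin{Lemma}[Lower bound on the real part]\label{lem:ibp}
For every $\eps\in(0,1]$ there is a function $\vartheta:\R\to[0,1]$ with $\E\,\vartheta(V_0)\ge1-\eps$ such that, for all $z$,
\[
\E\big[\vartheta(V_0)\,\kappa(z)\,\|B\delta_0\|^2\big]\le C\,\|Y\|_\tau\big(\|B\|_\tau+\lambda^{-1}\eps^{-3/2}\big).
\]
\end{Lemma}

\begin{proof}
\emph{Smoothing the density.} Take a version of $\rho$ with finite pointwise variation $\mathcal V$, so that $\rho\le\mathcal V$. Let $\eps'=\eps/(2\mathcal V^2+2)$ and
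\[
\tilde\rho(u)=\inf_s\big(\rho(s)+|u-s|/\eps'\big),\qquad\rho_\eps=(\tilde\rho-\eps')_+ .
\]
Then $\rho_\eps$ is $1/\eps'$-Lipschitz and $0\le\rho_\eps\le\rho$. The difference $\rho(u)-\tilde\rho(u)$ is at most the variation of $\rho$ on $[u-\eps'\mathcal V,u+\eps'\mathcal V]$. Hence $\int(\rho-\rho_\eps)\le2\eps'\mathcal V^2+2\eps'=\eps$.

Set $\vartheta=\rho_\eps/\rho$ and $\sigma=-\rho_\eps'/\rho$, with the value $0$ where $\rho=0$. Since $\rho_\eps'=0$ almost everywhere outside $\{\rho>\eps'\}$, we have $\E\,\sigma(V_0)^2\le C\eps^{-3}$. Let $\partial_x$ be the derivative with respect to $\lambda V_x$. The operators
\[
D_x=\vartheta(V_x)\,\partial_x,\qquad D_x^*=\lambda^{-1}\sigma(V_x)-\vartheta(V_x)\,\partial_x
\]
satisfy $\E[(D_xf_1)f_2]=\E[f_1D_x^*f_2]$ for functions which are smooth in $V_x$. For $x\ne y$, the operators $D_y$ and $D_x^*$ commute.

\medskip
\emph{Test matrices.} We decompose the columns of $G$ and $B$ into real and imaginary parts:
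\[
\psi_x=G\delta_x=p_x+iq_x,\qquad b_x=B\delta_x=a_x+ic_x .
\]
Note that $a_x=Y\delta_x$ and that $r_x:=\|b_x\|/\|\psi_x\|\le2$. From $\partial_xG=-\psi_x\psi_x^\tp$ we get
\begin{equation}\label{eq:dB}
\partial_xB=-\overline{\psi_x}\;\overline{b_x}^{\,\tp}-b_x\psi_x^\tp,\qquad\partial_xY=q_xc_x^\tp+c_xq_x^\tp-p_xa_x^\tp-a_xp_x^\tp .
\end{equation}
Define the real matrices
\[
u_x=\frac{q_xc_x^\tp}{\|\psi_x\|^2},\qquad\text{so that }\ \|u_x\|_2\le r_x\le2 .
\]
Let $\langle\cdot,\cdot\rangle$ be the Hilbert--Schmidt scalar product, and let $\kappa_x=\|q_x\|^2/\|\psi_x\|^2$. We have $\langle c_xq_x^\tp,q_xc_x^\tp\rangle=(q_x\cdot c_x)^2\ge0$ and $2\|p_x\|\|q_x\|\le\|\psi_x\|^2$. Thus
\begin{equation}\label{eq:pair}
\langle\partial_xY,u_x\rangle\ge\kappa_x\|c_x\|^2-\|a_x\|\,\|c_x\|\ge\kappa_x\|b_x\|^2-2\|a_x\|\,\|b_x\| .
\end{equation}
Multiply by $\vartheta(V_x)$, average over $x$ and over the disorder, and integrate by parts. With $U=\sum_xD_x^*u_x$, translation invariance and Cauchy--Schwarz give
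\begin{equation}\label{eq:afteribp}
\E\big[\vartheta(V_0)\,\kappa\,\|b_0\|^2\big]\le\|Y\|_\tau\big(\|U\|_\tau+2\|B\|_\tau\big).
\end{equation}

\medskip
\emph{The norm of $U$.} We argue as in the $L^2$ identity for Skorokhod integrals \cite[Section 1.3]{Nualart}. For $x\ne y$, two integrations by parts give
\[
\E\langle D_x^*u_x,D_y^*u_y\rangle=\E\langle D_x^*D_yu_x,u_y\rangle=\E\langle D_yu_x,D_xu_y\rangle .
\]
For $x=y$ we use $\|D_x^*u_x\|_2^2\le8\lambda^{-2}\sigma(V_x)^2+2\|\partial_xu_x\|_2^2$. Therefore
\begin{equation}\label{eq:skor}
\|U\|_\tau^2\le C\lambda^{-2}\eps^{-3}+2N^{-d}\,\E\sum_{x,y}\|\partial_yu_x\|_2\,\|\partial_xu_y\|_2 .
\end{equation}
We have $\|\partial_y\psi_x\|=|G(x,y)|\,\|\psi_y\|$. By \eqref{eq:dB}, we also have
\[
\|\partial_yb_x\|\le|B(x,y)|\,\|\psi_y\|+|G(x,y)|\,\|b_y\| .
\]
The differential of the inversion $\psi\mapsto\psi/\|\psi\|^2$ has norm $\|\psi\|^{-2}$. It follows that
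\[
\|\partial_yu_x\|_2\le\frac{\|\partial_y\psi_x\|\,\|b_x\|}{\|\psi_x\|^2}+\frac{\|\partial_yb_x\|}{\|\psi_x\|}\le\frac{\|\psi_y\|}{\|\psi_x\|}\,t_{xy},\qquad t_{xy}:=|B(x,y)|+|G(x,y)|\,(r_x+r_y).
\]
We have no control on the ratio $\|\psi_y\|/\|\psi_x\|$, but it cancels in the product in \eqref{eq:skor}. As $t_{xy}=t_{yx}$, that product is at most $t_{xy}^2$. Since $\sum_y|G(x,y)|^2r_x^2=\|b_x\|^2$, we have $\sum_{x,y}t_{xy}^2\le9\|B\|_2^2$. Hence
\[
\|U\|_\tau^2\le C\lambda^{-2}\eps^{-3}+18\,\|B\|_\tau^2 ,
\]
and \eqref{eq:afteribp} gives the lemma.
\end{proof}

\subsection{An almost conserved current}

To compare different scales, we fix $\eta_0>0$ and introduce the time-averaged current
\[
A=2\eta_0\int_0^\infty e^{-2\eta_0s}\,e^{isH}Je^{-isH}\dd s .
\]
Its entries in the eigenbasis are $A_{ab}=\beta J_{ab}$, with $\beta=2\eta_0/(2\eta_0-i\omega)$. In particular $i[H,A]=2\eta_0(A-J)$, and
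\begin{equation}\label{eq:A}
\|A\|\le2,\qquad\|[H,A]\|\le8\eta_0,\qquad\E\|A\delta_0\|^2=\varphi_N(\eta_0).
\end{equation}
We write $M=\im G=\eta\,G^*G=k_\eta(H-E)$.

\begin{Lemma}[Energy integrals]\label{lem:integrals}
For $\eta\ge2\eta_0$,
\[
\eta\int_\R\|B\|_\tau^2\dd E=\frac\pi2\,\varphi_N(\eta),\qquad\eta\int_\R\big(\|Y\|_\tau^2+\|B-MA\|_\tau^2\big)\dd E\le C\big(\varphi_N(\eta)-\varphi_N(\eta_0)\big).
\]
\end{Lemma}

\begin{proof}
The identity follows from $B_{ab}=\eta\,\overline{G_a}G_bJ_{ab}$ and \eqref{eq:lorentz}. Next,
\[
|Y_{ab}|=\eta\,|\im(\overline{G_a}G_b)|\,|J_{ab}|=\eta\,|\omega|\,|G_aG_b|\,|B_{ab}|\le\frac{2|\omega|}{\sqrt{\omega^2+4\eta^2}}\,|B_{ab}| ,
\]
because one of $E_a,E_b$ is at distance at least $|\omega|/2$ from $E$. Finally,
\[
(B-MA)_{ab}=\eta\,\overline{G_a}\,\big((1-\beta)G_b+\beta(G_b-G_a)\big)J_{ab},\qquad|G_b-G_a|\le|\omega|\,|G_b|/\eta ,
\]
so that
\[
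|(B-MA)_{ab}|\le\Big(|1-\beta|+\frac{|\beta\omega|}\eta\Big)|B_{ab}|\le\frac{2|\omega|}{\sqrt{\omega^2+4\eta_0^2}}\,|B_{ab}| .
\]
By \eqref{eq:lorentz}, the quantity to be bounded is at most
\[
16\pi\int\frac{\eta^2\omega^2\;\Sigma(\mathrm d\omega)}{(\omega^2+4\eta^2)(\omega^2+4\eta_0^2)}=\frac{4\pi\eta^2}{\eta^2-\eta_0^2}\,\big(\varphi_N(\eta)-\varphi_N(\eta_0)\big).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:growth}}

Set $C_1=324\pi$ and $C_0=8C_1^2$. Define
\[
\eta_1=2\eta_0,\qquad\eta_2=C_0\eta_0/\varphi_0^2=(2C_1/\varphi_0)^2\,\eta_1,\qquad\Delta=\varphi_N(\eta_2)-\varphi_0 .
\]
By assumption, $\eta_2\le\lambda^2\varphi_0^4/16\le1$. We take $\vartheta$ from Lemma \ref{lem:ibp} with $\eps=\varphi_0/8$. Let $\nu$ be $\vartheta(V_0)$ times the spectral measure of $H$ for the vector $A\delta_0$. By \eqref{eq:A},
\[
\bar\nu:=\E\,\nu(\R)\ge\varphi_0-4\eps=\varphi_0/2 .
\]
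We will bound from above and from below the quantity
\[
\Theta(\eta)=\E\int\kappa(s+i\eta)\,\nu(\mathrm ds),\qquad\eta_1\le\eta\le\eta_2 .
\]

\emph{Upper bound at every scale.} By \eqref{eq:harnack} and \eqref{eq:kappa}, $\kappa(s+i\eta)\le27\kappa(E+i\eta)$ when $|s-E|\le\eta$. If $s$ lies in the spectrum, such an $E$ belongs to $\cI$. Moreover
\[
\vartheta(V_0)\|MA\delta_0\|^2=\int k_\eta(s-E)^2\,\nu(\mathrm ds)\ge\frac{\nu([E-\eta,E+\eta])}{4\eta^2} .
\]
Therefore
\begin{align*}
\Theta(\eta)&\le54\,\eta\int_\cI\E\big[\vartheta(V_0)\,\kappa\,\|MA\delta_0\|^2\big]\dd E\\
&\le108\,\eta\int_\cI\Big(\E\big[\vartheta(V_0)\,\kappa\,\|B\delta_0\|^2\big]+\|B-MA\|_\tau^2\Big)\dd E .
\end{align*}
We apply Lemma \ref{lem:ibp}, Cauchy--Schwarz in $E$ and Lemma \ref{lem:integrals}. Since $\eta\lambda^{-2}\eps^{-3}\le C\varphi_0$, we obtain
\begin{equation}\label{eq:upper}
\Theta(\eta)\le C\sqrt\Delta\,\big(\varphi_0+\Delta+\eta\lambda^{-2}\eps^{-3}\big)^{1/2}+C\Delta\le C\sqrt{\Delta(\varphi_0+\Delta)} .
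\end{equation}

\emph{Lower bound at some scale.} From $\eta\,\partial_\eta k_\eta=k_\eta-2\eta k_\eta^2$ we get $\eta\,\partial_\eta\log m=1-2\kappa$. Integrating,
\begin{equation}\label{eq:telescope}
2\int_{\eta_1}^{\eta_2}\Theta(\eta)\,\frac{\mathrm d\eta}\eta=\bar\nu\log\frac{\eta_2}{\eta_1}-\E\int\log\frac{m(s+i\eta_2)}{m(s+i\eta_1)}\,\nu(\mathrm ds).
\end{equation}
At $z=E+i\eta_1$, the identity $GA=AG+G[A,H]G$ and \eqref{eq:A} give $\|GA\delta_0\|\le6\|G\delta_0\|$. Hence
\[
\nu([E-\eta_1,E+\eta_1])\le2\eta_1^2\,\|GA\delta_0\|^2\le72\,\eta_1\,m(E+i\eta_1).
\]
Together with \eqref{eq:harnack}, this shows that for every sample
\begin{align*}
\int\frac{m(s+i\eta_2)}{m(s+i\eta_1)}\,\nu(\mathrm ds)&\le9\int_\R\frac{\nu([E-\eta_1,E+\eta_1])}{2\eta_1}\;\frac{m(E+i\eta_2)}{m(E+i\eta_1)}\dd E\\
&\le324\int_\R m(E+i\eta_2)\dd E=C_1 .
\end{align*}
By Jensen's inequality, the expectation on the right of \eqref{eq:telescope} is at most
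\[
\bar\nu\log(C_1/\bar\nu)\le\bar\nu\log(2C_1/\varphi_0)=\tfrac12\,\bar\nu\log(\eta_2/\eta_1).
\]
So the average of $\Theta$ over $[\eta_1,\eta_2]$ with respect to $\mathrm d\eta/\eta$ is at least $\bar\nu/4\ge\varphi_0/8$.

Comparing with \eqref{eq:upper}, we find $\varphi_0^2\le C\Delta(\varphi_0+\Delta)$. This implies $\Delta\ge c_0\varphi_0$. \qed

\section{Before the kinetic time, Proof of Lemma \ref{lem:short}}\label{sec:short}

We return to $\Z^d$. Set $\zeta=\lambda^2/\eta\le1$ and $D(z)=\eta\|(G-G_0)\delta_0\|^2$, so that $\cD(\eta)=\int\E D\dd E$. The triangle inequality and the resolvent identity give
\begin{equation}\label{eq:trivial}
\big|\sqrt m-\sqrt{m_0}\big|\le\sqrt D\le\sqrt m+\sqrt{m_0},\qquad\cD(\eta)\le\pi\min(4,\lambda^2/\eta^2).
\end{equation}

\subsection{A resampling estimate}

\begin{Lemma}\label{lem:resample}
For all $z$, we have $\E D\le2\zeta\sqrt{m_0}\;\E|G(0,0)|^{3/2}$.
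\end{Lemma}

\begin{proof}
The functional $\tau(F)=\E F(0,0)$ is a trace on bounded covariant operators. Expanding the square, and using $(1-2i\eta G_0^*)G_0=G_0^*$ and $G-G_0=-\lambda G_0VG$, we find
\begin{align*}
\E D&=\E m+m_0-2\eta\re\tau(G_0^*G)=\im\tau\big((1-2i\eta G_0^*)(G-G_0)\big)\\
&=-\lambda\im\tau(G_0^*VG)=-\lambda\im\E\big[V_0\,(GG_0^*)(0,0)\big].
\end{align*}
Let $G'$ be the resolvent with $V_0$ replaced by an independent copy $V_0'$. Then
\[
(G'G_0^*)(0,0)-(GG_0^*)(0,0)=\lambda(V_0-V_0')\,G'(0,0)\,(GG_0^*)(0,0).
\]
Since $V_0$ is centered and independent of $G'$, we obtain
\[
\E D=\lambda^2\im\E\big[V_0(V_0-V_0')\,G'(0,0)\,(GG_0^*)(0,0)\big].
\]
Now $|(GG_0^*)(0,0)|\le\sqrt{m\,m_0}/\eta$ and $m\le|G(0,0)|$. As $G'$ has the same law as $G$, H\"older's inequality with exponents $3/2$ and $3$ concludes the proof.
\end{proof}

It remains to bound this moment of $G(0,0)$.

\subsection{Dimension $d\ge2$}

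The density of states of $H_0$ is the $d$-fold convolution of the arcsine density, which lies in $L^p$ for $p<2$. By Young's inequality, when $d\ge2$,
\begin{equation}\label{eq:Lp}
\sup_{\eta>0}\int_\R m_0(E+i\eta)^p\dd E<\infty\qquad\text{for all }1\le p<\infty .
\end{equation}
Set $Q(\eta)=1+\int\E\,m(E+i\eta)^{3/2}\dd E$. We bound $\cD$ in terms of $Q$, and then $Q$ in terms of $\cD$ at larger heights.

\medskip
\emph{From $Q$ to $\cD$.} Let $\cN=\E|G(0,0)|^{3/2}+m_0^{3/2}$. As a function of $E$, $\re G(0,0)$ is, up to sign, the Hilbert transform of $m$. This transform is bounded on $L^{3/2}(\R)$ by M.~Riesz's theorem, so $\int\cN\dd E\le CQ(\eta)$. Lemma \ref{lem:resample} gives $\E D\le2\zeta\sqrt{m_0}\,\cN$, and \eqref{eq:trivial} gives $\E D\le4\,\cN^{2/3}$. Their geometric mean with weights $3/4$ and $1/4$ is
\[
\E D\le C\zeta^{3/4}\,m_0^{3/8}\,\cN^{11/12}.
\]
By H\"older's inequality and \eqref{eq:Lp} with $p=9/2$,
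\begin{equation}\label{eq:DQ}
\cD(\eta)\le C(\lambda^2/\eta)^{3/4}\,Q(\eta)^{11/12}.
\end{equation}

\medskip
\emph{From $\cD$ to $Q$.} Since $\mu([E-R,E+R])\le2R\,m(E+iR)$, every measurable $\Phi\ge0$ satisfies
\begin{equation}\label{eq:transfer}
\int\Big(\frac1{2R}\int_{s-R}^{s+R}\Phi(E)\dd E\Big)\mu(\mathrm ds)\le\int_\R\Phi(E)\,m(E+iR)\dd E .
\end{equation}
Call $s$ \emph{good at height $R$} if $m(s+iR)\le36\,m_0(s+iR)$, and \emph{bad} otherwise. Let $|E-s|\le R$. We use \eqref{eq:harnack} and evaluate $m,m_0,D$ at $E+iR$.
\begin{itemize}
\item If $s$ is bad, then $m>4m_0$, and so $m\le4D$ by \eqref{eq:trivial}.
\item If $s$ is good, then $m\le324\,m_0$ and $m(s+iR)\le108\,m_0$.
\end{itemize}
Apply \eqref{eq:transfer} to $\Phi=\mathbf 1(m\le4D)$ and to $\Phi=m_0^4\,\mathbf 1(m\le324\,m_0)$. With \eqref{eq:Lp} for $p=5$, we get
\begin{equation}\label{eq:goodbad}
\E\,\mu(\text{bad at height }R)\le4\,\cD(R),\qquad\int_{\text{good at height }R}m(s+iR)^4\,\mu(\mathrm ds)\le C .
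\end{equation}

Let $j(s)$ be the first $j\ge1$ such that $s$ is good at height $2^j\eta$. Almost surely it is finite $\mu$-almost everywhere, because $\cD(R)\to0$ as $R\to\infty$. By Cauchy--Schwarz and $k_\eta*k_\eta=\pi k_{2\eta}$,
\[
\int_\R m(E+i\eta)^{3/2}\dd E=\iint k_\eta(s-E)\,m(E+i\eta)^{1/2}\dd E\,\mu(\mathrm ds)\le\pi\int m(s+2i\eta)^{1/2}\,\mu(\mathrm ds).
\]
Since $R\,m(s+iR)$ is nondecreasing in $R$, we have $m(s+2i\eta)\le2^{j}\,m(s+i2^j\eta)$. We split the last integral according to the value $j$ of $j(s)$. If $j\ge2$, then $s$ is bad at height $2^{j-1}\eta$. H\"older's inequality with exponents $8$ and $8/7$, together with \eqref{eq:goodbad}, gives
\begin{equation}\label{eq:QD}
Q(\eta)\le C+C\sum_{j\ge1}2^{j/2}\,\cD(2^j\eta)^{7/8}.
\end{equation}

\medskip
\emph{Conclusion.} The number $Q^*=\sup_{\eta\ge\lambda^2}Q(\eta)$ is finite, since $m\le1/\eta$. Inserting \eqref{eq:DQ} into \eqref{eq:QD} gives
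\[
Q^*\le C+C\,(Q^*)^{77/96}\sum_{j\ge1}2^{j/2-21j/32}.
\]
The series converges, so $Q^*\le C$. By \eqref{eq:DQ}, $\cD(\eta)\le C\zeta^{3/4}$. This proves Lemma \ref{lem:short} for $d\ge2$.

\subsection{Dimension $d=1$}

Here \eqref{eq:Lp} fails. We use instead the hyperbolic contraction argument of Froese, Hasler and Spitzer \cite{FHS}. We have
\[
G(0,0)=(\lambda V_0-z-w_+-w_-)^{-1},
\]
where $w_\pm$ are the Green functions of the two half-lines at their endpoints. They are independent copies of a variable $w$, which has the same law as $-1/(z+w-\lambda V_0)$ with $V_0$ independent of $w$. For fixed $z$, it takes values in a compact subset of the upper half-plane. Let $w_0=-1/(z+w_0)$ be its value for $\lambda=0$, and set
\[
a=\im w_0,\qquad q=\E\frac{|w-w_0|^2}{\im w},\qquad y=\E\frac1{\im w}.
\]
The expression $|w-w_0|^2/(\im w\,\im w_0)$ is invariant when $u\mapsto-1/u$ is applied to both points. Since $V_0$ is centered,
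\[
q=\frac a{a+\eta}\,\E\frac{|w-w_0-\lambda V_0|^2}{\im w+\eta}\le\frac a{a+\eta}\,(q+\lambda^2y),\qquad\text{that is,}\qquad q\le a\zeta y .
\]
On the other hand, $|w-w_0|\ge|\im w-a|$ gives $q\ge a^2y-2a$. If $a\ge2\zeta$, we deduce that $y\le4/a$, and then
\[
\E|G(0,0)|^2\le\E\frac1{4\im w_+\im w_-}\le\frac4{a^2}.
\]
As $m_0\le1/(2a)$, Lemma \ref{lem:resample} gives $\E D\le4\zeta/a^2$ whenever $a\ge2\zeta$.

By \eqref{eq:trivial}, we may assume that $\zeta$ is smaller than a fixed constant and that $\eta\le\zeta^{1/3}$. Let $b=\zeta^{1/4}$ and $I=[-2+b,2-b]$. The number $a$ is the Poisson integral of $\frac12\sqrt{(4-u^2)_+}$. Thus $a\ge c\sqrt b\ge2\zeta$ for $E\in I$, and $\int_I\E D\dd E\le C\zeta^{3/4}$. By \eqref{eq:trivial} and Cauchy--Schwarz,
\[
\int_I\E|m-m_0|\dd E\le C\zeta^{3/8}.
\]
The arcsine law gives $\int_{I^c}m_0\dd E\le C(\sqrt b+\eta/b)\le C\zeta^{1/12}$. Since $m$ and $m_0$ have the same integral over $\R$, also $\int_{I^c}\E m\dd E\le C\zeta^{1/12}$. Using $D\le2m+2m_0$ on $I^c$, we conclude that $\cD(\eta)\le C\zeta^{1/12}$. \qed

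\section{The clean gas with a cutoff, Proof of Lemma \ref{lem:clean}}\label{sec:clean}

We first treat one cut of a chain, and then reduce the cube to independent chains.

\subsection{A single chain}

Let $K(e,t)$ be the block of $P^0_{e,t}$ between the half-lines $\{x\le0\}$ and $\{x\ge1\}$ of $\Z$.

\begin{Lemma}\label{lem:chain}
For $0<t\le1$,
\[
\int_{-4d}^{4d}\Big|\cS(K(e,t))-c_g\,\mathbf 1(|e|<2)\log\frac1t\Big|\dd e\le C .
\]
\end{Lemma}

\begin{proof}
Write $z=w+1/w$ with $|w|<1$. Then $G_0(0,x)=w^{|x|}/(w-w^{-1})$. Along a vertical line, $\mathrm d\eta/(w-w^{-1})=\mathrm dw/(iw)$. Let $re^{i\theta}$ be the value of $w$ at $z=e+it$, so that $\theta\in(-\pi,0)$ and
\begin{equation}\label{eq:rtheta}
e=(r+r^{-1})\cos\theta,\qquad t=(r^{-1}-r)\,|\sin\theta| .
\end{equation}
We index both half-lines by $j\ge0$, starting from the cut. By \eqref{eq:repr},
\[
K(e,t)_{jk}=\frac1\pi\im\frac{(re^{i\theta})^{j+k+1}}{j+k+1}.
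\]
Equivalently,
\[
K(e,t)=\Gamma+\overline\Gamma,\qquad\Gamma=\frac{e^{i\theta}}{2\pi i}\int_0^rv_uv_u^\tp\dd u,\qquad v_u(j)=(ue^{i\theta})^j,\qquad\|v_u\|^2=\frac1{1-u^2}.
\]
Set $T=\artanh r$ and $\delta=\big||e|-2\big|$.

If $|e|>2$, then \eqref{eq:rtheta} gives $(1-r)^2/r\ge\delta$. Hence $\cS(K(e,t))\le C\|\Gamma\|_1\le CT\le C(1+|\log\delta|)$, which is integrable in $e$.

From now on let $|e|<2$. By \eqref{eq:rtheta}, $\sin^2\theta\ge\delta/2$ and $\sinh2T=2|\sin\theta|/t$. Therefore
\begin{equation}\label{eq:T}
\big|2T-\log(1/t)\big|\le C(1+|\log\delta|).
\end{equation}

\emph{Decoupling the two Fermi points.} We view $v_u$ as an element of $\ell^2(\Z)$. Its Fourier transform at $\xi$ is $(1-ue^{i(\theta-\xi)})^{-1}$. Let $\Pi$ be the projection onto the frequencies $\xi\in(-\pi,0)$. Then $\Pi^\tp=\overline\Pi=1-\Pi$ and $\|(1-\Pi)v_u\|^2\le C/|\sin\theta|$. The operator $\Gamma'=\Pi\Gamma\Pi^\tp$ thus satisfies
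\[
\|\Gamma-\Gamma'\|_1\le C\int_0^1\|v_u\|\,\|(1-\Pi)v_u\|\dd u\le C\delta^{-1/4}.
\]
The operators $\Gamma'$ and $\overline{\Gamma'}$ have orthogonal ranges, and so do their adjoints. Hence $\cS(\Gamma'+\overline{\Gamma'})=2\cS(\Gamma')$, and \eqref{eq:lip} gives
\begin{equation}\label{eq:two}
|\cS(K(e,t))-2\cS(\Gamma)|\le C\delta^{-1/4}.
\end{equation}

\emph{One Fermi point.} The phases in $\Gamma$ can be removed by diagonal unitaries. Its nonzero singular values are then the nonzero eigenvalues of the Gram kernel $1/(2\pi(1-uu'))$ on $L^2(0,r)$. The substitution $u=\tanh y$ turns this kernel into
\[
W_T(y,y')=\frac1{2\pi\cosh(y-y')}\qquad\text{on }L^2(0,T).
\]
This is a truncated convolution with symbol $1/(2\cosh(\pi\xi/2))$. In particular $0\le W_T\le1/2$, and $\Tr W_T=T/(2\pi)$.

The Kac--Murdock--Szeg\H o theorem \cite{KMS} states that, for every integer $k\ge1$, $T^{-1}\Tr W_T^k$ converges as $T\to\infty$ to $1/(2\pi)$ times the integral of the $k$-th power of the symbol. Approximating $g(s)/s$ uniformly by polynomials, we get $\cS(W_T)/T\to c_g$.

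The block of $W_{T+T'}$ between $(0,T)$ and $(T,T+T')$ is, after a reflection, a compression of the Hankel operator with kernel $1/(2\pi\cosh(y+y'))$ on $L^2(\R_+)$. This kernel is of Schwartz class, so the operator is trace class. By \eqref{eq:lip},
\[
|\cS(W_{T+T'})-\cS(W_T)-\cS(W_{T'})|\le C\qquad\text{for all }T,T'>0 .
\]
Hence $|\cS(W_{kT})-k\,\cS(W_T)|\le Ck$. Dividing by $k$ and letting $k\to\infty$ gives $|\cS(\Gamma)-c_gT|\le C$. Together with \eqref{eq:T} and \eqref{eq:two}, this proves the lemma.
\end{proof}

\subsection{Decoupling the faces of the cube}

Write $\Lambda=\Lambda_L$. For $L\le8$, Lemma \ref{lem:clean} follows from \eqref{eq:lip}, \eqref{eq:repr} and \eqref{eq:rank}. We therefore assume that $L>8$.

To each of the $2d$ faces of $\Lambda$ we attach a copy of the cylinder $\Z\times(\Z/L\Z)^{d-1}$. Let $\tilde H$ be the adjacency operator of the disjoint union of these cylinders. Let $\tilde\Lambda$ be the union of the halves where the first coordinate is at most $0$, so that $|\partial\tilde\Lambda|=|\partial\Lambda|$. We define $\tilde G$ and $\tilde P_{E,t}$ from $\tilde H$ in the same way as $G_0$ and $P^0_{E,t}$ from $H_0$. They satisfy the second identity of \eqref{eq:repr} and the bounds \eqref{eq:rank}.

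\medskip
\emph{Entropy of the cylinders.} A Fourier transform in the periodic directions gives
\[
\frac{\cS([\tilde P_{E,t}]_{\tilde\Lambda})}{|\partial\Lambda|}=L^{1-d}\sum_k\cS\big(K(E-\mathsf e(k),t)\big),\qquad k\in\tfrac{2\pi}L\{1,\dots,L\}^{d-1}.
\]
The map $k\mapsto\mathbf 1(|\cdot-\,\mathsf e(k)|<2)$ is Lipschitz with values in $L^1(\R)$. Its average over this grid is thus within $C/L$ of $n$ in $L^1(\R)$. Since $\log(1/t)\le\log L$, Lemma \ref{lem:chain} gives the bound of Lemma \ref{lem:clean} for the cylinders. By \eqref{eq:lip}, it remains to prove that, in a suitable common Hilbert space,
\begin{equation}\label{eq:faces}
\int_\cI\big\|[P^0_{E,t}]_\Lambda-[\tilde P_{E,t}]_{\tilde\Lambda}\big\|_1\dd E\le C|\partial\Lambda| .
\end{equation}

\medskip
\emph{The common space.} Let $F$ be a face orthogonal to $e_j$. Its outward coordinate $a_F(x)$ is $x_j-L$ or $1-x_j$. Set
\[
b_F(x)=\min_{i\ne j}\min(x_i-1,L-x_i),\qquad\Omega_F=\big\{x\in\Z^d:|a_F(x)|<\min(L/4,b_F(x))\big\},
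\]
with $b_F=+\infty$ if $d=1$. The sets $\Omega_F$ are disjoint. We identify $x\in\Omega_F$ with the point $(a_F(x),(x_i)_{i\ne j})$ of the cylinder of $F$. This point lies in $\tilde\Lambda$ if and only if $x\in\Lambda$. We work in $\ell^2$ of the glued set, and extend all operators by zero.

\medskip
\emph{Comparison of the evolutions.} Let $s\ge0$ and $R=\lceil12ds\rceil+1$. Let $p$ be the Taylor polynomial of degree $R$ of $y\mapsto e^{-isy}$. For $k>R$ we have $(2ds)^k/k!\le2^{-k}$. Expanding the commutator of $H_0^k$ with $\chi_\Lambda$ gives $\|[H_0^k]_\Lambda\|_2\le k(2d)^{k-1}\sqrt{2|\partial\Lambda|}$. Therefore
\[
\|p(H_0)\|\le2,\qquad\|[e^{-isH_0}-p(H_0)]_\Lambda\|_2^2\le C|\partial\Lambda| ,
\]
and the same bounds hold for $\tilde H$.

The row of $[p(H_0)]_\Lambda$ at $x$ vanishes unless $x\in\Lambda$ and $-R<a_F(x)\le0$ for some $F$. Suppose in addition that $R\le L/8$ and $b_F(x)>3R$. Then the ball of radius $R$ around $x$ lies in $\Omega_F$, so this row equals the corresponding row of $[p(\tilde H)]_{\tilde\Lambda}$. Each of the two operators has at most $CR^2L^{d-2}$ other nonzero rows. If $R>L/8$, the same bound holds for the total number of nonzero rows. Every row has norm at most $2$, so
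\[
\big\|[e^{-isH_0}]_\Lambda-[e^{-is\tilde H}]_{\tilde\Lambda}\big\|_2^2\le C|\partial\Lambda|\,\Big(1+\frac{s^2}L\Big).
\]

We now use $G_0=i\int_0^\infty e^{izs}e^{-isH_0}\dd s$, Plancherel's theorem and the rank bound. They give
\[
\int_\cI\big\|[G_0]_\Lambda-[\tilde G]_{\tilde\Lambda}\big\|_1\dd E\le C|\partial\Lambda|\,\Big(\frac1\eta+\frac1{L\eta^3}\Big)^{1/2}.
\]
The integral of the right side over $\eta\in[1/L,1]$ is at most $C|\partial\Lambda|$. For $\eta\ge1$ we use \eqref{eq:rank}. By \eqref{eq:repr}, this proves \eqref{eq:faces}, and hence Lemma \ref{lem:clean}. \qed

\begin{thebibliography}{99}

\bibitem{Ber} R.~Berkovits. Entanglement entropy in a one-dimensional disordered interacting system: the role of localization. \emph{Phys. Rev. Lett.}, 108:176803, 2012.

\bibitem{BDH} A.~Black, R.~Drogin and F.~Hern\'andez. Self-consistent equations and quantum diffusion for the Anderson model. Preprint, 2025.

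\bibitem{Chen} T.~Chen. Localization lengths and Boltzmann limit for the Anderson model at small disorders in dimension 3. \emph{J. Stat. Phys.}, 120:279--337, 2005. arXiv:math-ph/0305051.

\bibitem{EPS} A.~Elgart, L.~Pastur and M.~Shcherbina. Large block properties of the entanglement entropy of free disordered fermions. \emph{J. Stat. Phys.}, 166:1092--1127, 2017.

\bibitem{ESY} L.~Erd\H os, M.~Salmhofer and H.-T.~Yau. Quantum diffusion for the Anderson model in the scaling limit. \emph{Ann. Henri Poincar\'e}, 8:621--685, 2007.

\bibitem{FHS} R.~Froese, D.~Hasler and W.~Spitzer. Absolutely continuous spectrum for the Anderson model on a tree: a geometric proof of Klein's theorem. \emph{Comm. Math. Phys.}, 269:239--257, 2007.

\bibitem{Gao} Y.~Gao. Quantum diffusion at fixed weak disorder in the three-dimensional Anderson model. arXiv:2612.44282.

\bibitem{GK} D.~Gioev and I.~Klich. Entanglement entropy of fermions in any dimension and the Widom conjecture. \emph{Phys. Rev. Lett.}, 96:100503, 2006.

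\bibitem{JK} B.-Q.~Jin and V.~E.~Korepin. Quantum spin chain, Toeplitz determinants and the Fisher--Hartwig conjecture. \emph{J. Stat. Phys.}, 116:79--95, 2004.

\bibitem{KMS} M.~Kac, W.~L.~Murdock and G.~Szeg\H o. On the eigenvalues of certain Hermitian forms. \emph{J. Rational Mech. Anal.}, 2:767--800, 1953.

\bibitem{Laf} N.~Laflorencie. Entanglement entropy and localization in disordered quantum chains. arXiv:2112.09102.

\bibitem{LSS} H.~Leschke, A.~V.~Sobolev and W.~Spitzer. Scaling of R\'enyi entanglement entropies of the free Fermi-gas ground state: a rigorous proof. \emph{Phys. Rev. Lett.}, 112:160403, 2014.

\bibitem{Mirsky} L.~Mirsky. Symmetric gauge functions and unitarily invariant norms. \emph{Quart. J. Math.}, 11:50--59, 1960.

\bibitem{MPS} P.~M\"uller, L.~Pastur and R.~Schulte. How much delocalisation is needed for an enhanced area law of the entanglement entropy? \emph{Comm. Math. Phys.}, 376:649--679, 2020.

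\bibitem{MS} P.~M\"uller and R.~Schulte. Stability of the enhanced area law of the entanglement entropy. \emph{Ann. Henri Poincar\'e}, 21:3639--3658, 2020.

\bibitem{Nualart} D.~Nualart. \emph{The Malliavin Calculus and Related Topics}. Springer, second edition, 2006.

\bibitem{OAI} OpenAI. Pure-point spectrum for the two-dimensional Anderson model at every positive disorder; and Absolutely continuous spectrum for weak-disorder Anderson models in dimensions at least three. Preprints, github.com/openai/math, 2026.

\bibitem{PSh} L.~Pastur and M.~Shamis. Area laws for free fermions in ergodic field: spectral criteria and localisation-based methods. arXiv:2610.41845.

\bibitem{PSl} L.~Pastur and V.~Slavin. Area law scaling for the entropy of disordered quasifree fermions. \emph{Phys. Rev. Lett.}, 113:150404, 2014.

\bibitem{Potter} A.~C.~Potter. Boundary-law scaling of entanglement entropy in diffusive metals. arXiv:1408.1094.

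\bibitem{PZY} M.~Pouranvari, Y.~Zhang and K.~Yang. Entanglement area law in disordered free fermion Anderson model in one, two, and three dimensions. arXiv:1408.5850.

\bibitem{Simon} B.~Simon. Absence of ballistic motion. \emph{Comm. Math. Phys.}, 134:209--212, 1990.

\bibitem{Sob} A.~V.~Sobolev. Quasi-classical asymptotics for functions of Wiener--Hopf operators: smooth versus non-smooth symbols. \emph{Geom. Funct. Anal.}, 27:676--725, 2017.

\bibitem{Spohn} H.~Spohn. Derivation of the transport equation for electrons moving through random impurities. \emph{J. Stat. Phys.}, 17:385--412, 1977.

\bibitem{Wolf} M.~M.~Wolf. Violation of the entropic area law for fermions. \emph{Phys. Rev. Lett.}, 96:010404, 2006.

\end{thebibliography}

\end{document}
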